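\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem*{theoa}{Theorem A}
\newtheorem*{theob}{Theorem B}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{la}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mi}{\mathcal I}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\Fr}{\mathrm{Fr}}
\numberwithin{equation}{section}

\begin{document}
\title[Cohomology of the universal distribution]{The cohomology of the universal ordinary distribution by doubling the Galois group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ouyang's description of the cohomology of
$G_r=\Gal(\Q(\mu_r)/\Q)$ with coefficients in the universal ordinary
distribution $U_r$. We let the Frobenius elements act through a second copy
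of $G_r$. Two inflation isomorphisms then reduce the problem to the case of
trivial Frobenius elements, where the module is a tensor product. The proof
needs no resolution of $U_r$ and no spectral sequence, and it works at every
level. We also obtain a direct proof that the Kolyvagin elements form a basis
of $H^0(G_r,U_r/MU_r)$.
\end{abstract}
\maketitle

\section{Introduction}

For a positive integer $r$, the universal ordinary distribution $U_r$ is the
abelian group with generators $[a]$, $a\in\frac1r\Z/\Z$, and relations
\[ [a]=\sum_{\ell b=a}[b]\qquad
(\ell\mid r\ \text{prime},\ a\in\tfrac{\ell}{r}\Z/\Z). \]
The group $G_r=\Gal(\Q(\mu_r)/\Q)=(\Z/r\Z)^\times$ acts by $g[a]=[ga]$.

Kubert~\cite{Kubert} showed that $U_r$ is a free abelian group. Its
$\{\pm1\}$-cohomology underlies the index formulas of
Sinnott~\cite{Sinnott}, and Anderson~\cite{Anderson} recomputed this
cohomology with a double complex. Ouyang~\cite{Ouyang1} extended Anderson's
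method to the whole group $G_r$ and obtained the following result.

\begin{theoa}[Abridged Form]
Let $r$ be odd and squarefree. For $r'\mid r$, let $n_{r'}$ be the number of
primes dividing $r'$, and let $H^*_{r'}(G_r,\Z)$ consist of the classes in
$H^*(G_r,\Z)$ that restrict to zero on $G_{r/\ell}$ for every prime
$\ell\mid r'$. Then
\[ H^n(G_r,U_r)\cong\bigoplus_{r'\mid r}H^{n+n_{r'}}_{r'}(G_r,\Z). \]
\end{theoa}

The Unabridged Form, given in \S5, also covers the submodules attached to
order ideals and makes the summands explicit. For Ouyang's second theorem,
keep $r$ odd and squarefree, and let $M$ be a positive integer dividing
$\ell-1$ for each prime $\ell\mid r$. Choose generators $\sigma_\ell$ of the
groups $G_\ell$ and put
$D_{r'}=\prod_{\ell\mid r'}\sum_{k=0}^{\ell-2}k\sigma_\ell^k$.

\begin{theob}
The elements $D_{r'}\bigl[\sum_{\ell\mid r'}\frac1\ell\bigr]$, for
$r'\mid r$, give a basis of $H^0(G_r,U_r/MU_r)$ over $\Z/M\Z$.
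\end{theob}

These elements specialize to the Kolyvagin classes of the cyclotomic Euler
system; see \cite{Rubin} and \cite{AO}.

The proof of Theorem A in \cite{Ouyang1} resolves $U_r$ by Anderson's
complex, computes the $E_2$ term of the resulting double complex, and
compares it with the $E_2$ term of a quotient complex. Theorem B is then
deduced by lifting cocycles in a triple complex. The later paper \cite{AO}
builds on that comparison. The generalization of Theorem A to universal norm
distributions in \cite{Ouyang2} also goes through Anderson's resolution and
spectral sequences.

Our proof rests on one observation. If the Frobenius elements in the
distribution relations were trivial, $U_r$ would be the tensor product
$\bigotimes_{\ell\mid r}U_\ell$, whose cohomology is easy to compute. Move the
Frobenius elements into a second copy $\Gamma$ of $G_r$. This gives a
$G_r\times\Gamma$-module $V$ which is free over two complements of $G_r$,
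namely the antidiagonal $\Delta$ and $\Gamma$ itself. Its coinvariants are
$U_r$ for $\Delta$ and $\bigotimes U_\ell$ for $\Gamma$. Inflation therefore
gives
\[ H^*(G_r,U_r)\cong H^*(G_r\times\Gamma,V)\cong
H^*\Bigl(G_r,\bigotimes_{\ell\mid r}U_\ell\Bigr). \]

I have not found this comparison in the literature, but its ingredients have
precedents. Anderson~\cite{Anderson} already enlarged the group: he identified
the $\{\pm1\}$-homology of $U_r$ with the Farrell--Tate homology of a subgroup
of $\Q^\times$. The module $V$ is a universal norm distribution in the sense
of \cite{Ouyang2}, with coefficient ring $\Z[\Gamma]$, and its basis is of
the type found in \cite{Kubert} and \cite[\S4]{Ouyang2}. The filtration by
order ideals, the complexes $C_e$ and the calculation of their cohomology come
from \cite{Ouyang1}. Lemma~\ref{kolyvagin} is Kolyvagin's computation, as in
\cite{Rubin} and \cite{AO}. We prove all that we use from these sources and
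assume only textbook homological algebra.

After fixing notation in \S2, we construct $V$ in \S3 and treat the case of
trivial Frobenius elements in \S4. Theorem A follows in \S5. Theorem B is
proved in \S6, which is independent of \S\S4--5. Appendix A removes the
restrictions on $r$ from Theorem A.

\section{Notations}

Write $r=\prod_{i\in S}\ell_i$ with distinct odd primes $\ell_i$. Let
$U=U_r$ and $G=G_r=\prod_{i\in S}G_i$, where $G_i=(\Z/\ell_i\Z)^\times$. For
$i\in S$ we use the following notation.
\begin{itemize}
\item $\sigma_i$ is a generator of $G_i$, $N_i:=\sum_{g\in G_i}g$, and
$D_i:=\sum_{k=0}^{\ell_i-2}k\sigma_i^k$.
\item $\Fr_i\in G$ has component $1$ in $G_i$ and component $\ell_i$ in $G_j$
for $j\ne i$.
\item $J_i:=\Z[G_i]/\Z N_i$.
\end{itemize}
For $T\subseteq S$ we use the following.
\begin{itemize}
\item $G_T:=\prod_{i\in T}G_i$, $D_T:=\prod_{i\in T}D_i$, and
$x_T:=\bigl[\sum_{i\in T}1/\ell_i\bigr]$.
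\item $J_T:=\bigotimes_{i\in T}J_i$, on which $G$ acts through $G_T$. In
particular $J_\emptyset=\Z$.
\item $H^n_T(G,K):=\bigcap_{i\in T}\ker\bigl(H^n(G,K)\to
H^n(G_{S\setminus\{i\}},K)\bigr)$.
\end{itemize}
Here and below, $K$ is any abelian group with trivial action. The
coinvariants of a module $X$ under a group $\Pi$ are denoted by $X_\Pi$.

An element $a\in\frac1r\Z/\Z$ is uniquely a sum $\sum a_i$ with
$a_i\in\frac1{\ell_i}\Z/\Z$, and we put $\supp a=\{i:a_i\ne0\}$. An
\emph{order ideal} is a family $\mi$ of subsets of $S$ closed under taking
subsets. We let $U(\mi)\subseteq U$ be the subgroup generated by the $[a]$
with $\supp a\in\mi$. This is the module called $U_S(\mi)$ in
\cite{Ouyang1}, and $U(2^S)=U$.

Finally, let $R=\Z_{\ge0}^S$. For $e\in R$, put $\deg e=\sum e_i$ and
$\supp e=\{i:e_i\neq0\}$.

\section{The doubled distribution and its structure}

\subsection{The module $V$}
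Multiplication by $\ell_i$ permutes $\frac{\ell_i}{r}\Z/\Z$, so the relations
defining $U$ can be written as
\begin{equation}\label{relU}
N_i[b+1/\ell_i]=(\Fr_i-1)[b]\qquad(i\notin\supp b).
\end{equation}
Let $\Gamma=\{\bar g:g\in G\}$ be a second copy of $G$. Put
$\Lambda=\Z[\Gamma]$ and $t_i=\overline{\Fr_i}\in\Gamma$. Define $V$ to be the
$\Lambda$-module with generators $[a]$, $a\in\frac1r\Z/\Z$, and relations
\begin{equation}\label{relV}
N_i[b+1/\ell_i]=(t_i-1)[b]\qquad(i\notin\supp b).
\end{equation}
The $\Lambda$-linear action $g[a]=[ga]$ of $G$ permutes these relations, so
$V$ is a $G\times\Gamma$-module. Let $V(\mi)$ be the $\Lambda$-span of the
$[a]$ with $\supp a\in\mi$.

\begin{prop}\label{filtration}
Let $T$ be a maximal member of an order ideal $\mi$, and let
$\mi'=\mi\setminus\{T\}$. There is an exact sequence of
$G\times\Gamma$-modules
\begin{equation}\label{seqV}
0\longrightarrow V(\mi')\longrightarrow V(\mi)\longrightarrow
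\Lambda\otimes J_T\longrightarrow0
\end{equation}
in which $x_T\mapsto1\otimes1$. Here $\Gamma$ acts on $\Lambda$ and $G$ acts
on $J_T$.
\end{prop}

\begin{proof}
Identify $[a]$ with $\bigotimes_i[a_i]$. Since $t_i$ is a scalar, the relation
\eqref{relV} involves only the $i$-th factor. Thus $V$ is the tensor product
over $\Lambda$ of modules $V_i$, where $V_i$ has generators $[k/\ell_i]$,
$0\le k<\ell_i$, and the single relation $N_i[1/\ell_i]=(t_i-1)[0]$. This
relation just eliminates $[-1/\ell_i]$.

Call $[a]$ \emph{reduced} if $a_i\ne-1/\ell_i$ for all $i$. We see that the
reduced symbols form a $\Lambda$-basis of $V$, and that any $[a]$ is a
combination of reduced symbols with support contained in $\supp a$. Hence the
reduced symbols with support $T$ form a $\Lambda$-basis of $V(\mi)/V(\mi')$.

For $i\in T$ we have $N_ix_T=(t_i-1)x_{T\setminus\{i\}}\in V(\mi')$. So
$\lambda\otimes g\mapsto\lambda gx_T$ defines an equivariant map
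$\Lambda\otimes J_T\to V(\mi)/V(\mi')$. The elements $g\in G_T$ with no
component equal to $-1$ form a $\Z$-basis of $J_T$, and the corresponding
$gx_T$ are exactly the reduced symbols with support $T$. The map is therefore
an isomorphism.
\end{proof}

\subsection{Two groups of coinvariants}
Put $\Delta=\{g\bar g^{-1}:g\in G\}$. Both $\Gamma$ and $\Delta$ are
complements of $G$:
\[ G\times\Gamma=G\times\Delta. \]

\begin{prop}\label{coinv}
For every order ideal $\mi$, the module $V(\mi)$ is free over $\Z[\Delta]$ and
over $\Z[\Gamma]$. As $G$-modules, and compatibly with inclusions of order
ideals,
\[ V(\mi)_\Delta\cong U(\mi),\qquad
V(\mi)_\Gamma\cong\bigoplus_{T\in\mi}J_T. \]
\end{prop}

\begin{proof}
Let $\Pi$ be $\Delta$ or $\Gamma$. The module $\Lambda\otimes J_T$ is the
direct sum of the free abelian groups $\gamma\otimes J_T$, $\gamma\in\Gamma$,
and $\Pi$ permutes these simply transitively. So it is free over $\Z[\Pi]$,
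and \eqref{seqV} splits over $\Z[\Pi]$. We can pass from the empty order ideal
to $\mi$, and then to $2^S$, by adjoining one set at a time. Hence $V(\mi)$ is
a free $\Z[\Pi]$-module and a direct summand of $V$ over $\Z[\Pi]$. In
particular $V(\mi)_\Pi$ injects into $V_\Pi$, and it remains to find the image.

Taking $\Delta$-coinvariants identifies $\bar g[a]$ with $[ga]$. This turns the
free $\Lambda$-module on the symbols into the free abelian group on the
symbols. It turns the relations \eqref{relV}, and their $\Gamma$-translates,
into the relations \eqref{relU}. Thus $V_\Delta=U$, and the image of $V(\mi)$
is $U(\mi)$.

Taking $\Gamma$-coinvariants identifies $\bar g[a]$ with $[a]$ and turns the
relation of $V_i$ into $N_i[1/\ell_i]=0$. Thus
\[ V_\Gamma=\bigotimes_{i\in S}(\Z\oplus J_i)=\bigoplus_{T\subseteq S}J_T, \]
where $J_T$ is spanned by the symbols with support $T$. The image of $V(\mi)$
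is $\bigoplus_{T\in\mi}J_T$.
\end{proof}

\section{The cohomology groups $H^*_T(G,K)$ and $H^*(G,J_T\otimes K)$}

\subsection{Trivial coefficients}
Let $P_i$ be the usual periodic free resolution of $\Z$ over $\Z[G_i]$. Then
$P=\bigotimes_iP_i$ is a free resolution of $\Z$ over $\Z[G]$. Its terms are
finitely generated, so for $G_i$-modules $X_i$ we have
\begin{equation}\label{tensor}
\Hom_G\Bigl(P,\Bigl(\bigotimes_iX_i\Bigr)\otimes K\Bigr)\cong
\Bigl(\bigotimes_i\Hom_{G_i}(P_i,X_i)\Bigr)\otimes K.
\end{equation}
The complex $C_i:=\Hom_{G_i}(P_i,\Z)$ is
\[ \Z\xrightarrow{\ 0\ }\Z\xrightarrow{\ell_i-1}\Z\xrightarrow{\ 0\ }
\Z\xrightarrow{\ell_i-1}\cdots. \]
It splits as $\Z\oplus C_i^+$, where $C_i^+$ is the part of positive degree.
Expand $\bigotimes_i(\Z\oplus C_i^+)$ as a direct sum. Restriction to
$G_{S\setminus\{i\}}$ is then the projection that kills the summands having
$C_i^+$ as a factor. Therefore
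\begin{equation}\label{HT}
H^n_T(G,K)=H^n(C(T)\otimes K),\qquad
C(T):=\bigotimes_{i\in T}C_i^+\otimes\bigotimes_{i\notin T}C_i.
\end{equation}

To make this explicit, split $C_i$ further into the pieces $C_{i,0}=\Z$ and,
for even $j>0$, $C_{i,j}=(\Z\xrightarrow{\ell_i-1}\Z)$ in degrees $j-1$ and
$j$. For $e\in2R$, put $C_e=\bigotimes_iC_{i,e_i}$ and $A^n_e=H^n(C_e)$. Then
\begin{equation}\label{Ae}
H^n_T(G,\Z)=\bigoplus_{e\in2R,\ \supp e\supseteq T}A^n_e.
\end{equation}
For $e=0$, the group $A^*_e$ is $\Z$ in degree $0$. For $e\ne0$, let
$w=|\supp e|$, let $v=(\ell_i-1)_{i\in\supp e}\in\Z^w$, and let $m_e$ be the
greatest common divisor of the entries of $v$. Then $C_e$ is the Koszul
complex $(\bigwedge^\bullet\Z^w,v\wedge{})$, with its top term in degree
$\deg e$. Completing $v/m_e$ to a basis of $\Z^w$ gives
\[ A_e^{\deg e-j}\cong(\Z/m_e\Z)^{\binom{w-1}{j}}\qquad(0\le j\le w-1), \]
and $A^n_e=0$ in all other degrees.

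\subsection{Coefficients in $J_T$}

\begin{prop}\label{shift}
For all $n$, one has $H^n(G,J_T\otimes K)\cong H^{n+|T|}_T(G,K)$.
\end{prop}

\begin{proof}
The exact sequence $0\to\Z\xrightarrow{N_i}\Z[G_i]\to J_i\to0$ gives
$H^n(G_i,J_i)\cong H^{n+1}(G_i,\Z)$ for $n\ge0$. So $\Hom_{G_i}(P_i,J_i)$ has
the same cohomology as the shifted complex $C_i^+[1]$. Two complexes of free
abelian groups with the same cohomology are homotopy equivalent, because each
is a direct sum of two-term free resolutions of its cohomology groups.
Tensoring these equivalences and using \eqref{tensor}, we find that
$\Hom_G(P,J_T\otimes K)$ is homotopy equivalent to
$(C(T)\otimes K)[\,|T|\,]$. Now apply \eqref{HT}.
\end{proof}

\section{Computation of $H^*(G,U)$}

\subsection{A lemma}
We use the following consequence of the inflation--restriction sequence
\cite[Ch.~VII, \S6, Prop.~5]{Serre}. If $\Pi$ is a normal subgroup of $E$, and
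$Y$ is an $E$-module with $H^q(\Pi,Y)=0$ for all $q>0$, then inflation
$H^n(E/\Pi,Y^\Pi)\to H^n(E,Y)$ is an isomorphism for every $n$.

\begin{la}\label{inflation}
Let $\Pi$ be a finite group and $X$ a $G\times\Pi$-module that is free over
$\Z[\Pi]$. Then, naturally in $X$,
\[ H^n(G,X_\Pi\otimes K)\cong H^n(G\times\Pi,X\otimes K). \]
\end{la}

\begin{proof}
As a $\Pi$-module, $Y=X\otimes K$ is induced from the trivial subgroup. Hence
$H^q(\Pi,Y)=0$ for $q>0$, and the norm of $\Pi$ is a $G$-isomorphism from
$Y_\Pi=X_\Pi\otimes K$ onto $Y^\Pi$. Compose with inflation.
\end{proof}

\subsection{Proof of Theorem A}
The Abridged Form is the case $\mi=2^S$, $K=\Z$ of the following statement.

\begin{theoa}[Unabridged Form]
For every order ideal $\mi$ and every abelian group $K$ there are
isomorphisms
\begin{equation}\label{main}
H^n(G,U(\mi)\otimes K)\cong\bigoplus_{T\in\mi}H^{n+|T|}_T(G,K),
\end{equation}
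compatible with inclusions of order ideals. In particular,
\[ H^n(G,U(\mi))\cong\bigoplus_{T\in\mi}\
\bigoplus_{\substack{e\in2R\\ \supp e\supseteq T}}A_e^{n+|T|}. \]
\end{theoa}

\begin{proof}
By Proposition~\ref{coinv}, Lemma~\ref{inflation} applies to $X=V(\mi)$ both
with $\Pi=\Delta$ and with $\Pi=\Gamma$. Since $G\times\Delta=G\times\Gamma$,
we get
\[ H^n(G,U(\mi)\otimes K)\cong H^n(G\times\Gamma,V(\mi)\otimes K)
\cong\bigoplus_{T\in\mi}H^n(G,J_T\otimes K), \]
naturally in $\mi$. Proposition~\ref{shift} and \eqref{Ae} complete the proof.
\end{proof}

\begin{rem}
Take $K=\Z/M\Z$, where $M$ divides every $\ell_i-1$. Then $C(T)\otimes K$ has
zero differential. So $H^n(G,U(\mi)/MU(\mi))$ has a basis over $\Z/M\Z$,
compatible with inclusions of order ideals, indexed by the pairs
$(T,e)\in\mi\times R$ with $\supp e\supseteq T$ and $\deg e=n+|T|$. This
recovers the additive assertions of \cite[Theorem~5.5]{Ouyang1}. We do not
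treat the cup products considered there, which play no part in Theorems A
and B.
\end{rem}

\section{The Kolyvagin basis of $H^0(G,U/MU)$}

\subsection{Two lemmas}
In this section $M$ divides $\ell_i-1$ for all $i\in S$.

\begin{la}\label{rankone}
The $\Z/M\Z$-module $(J_T/MJ_T)^G$ is free of rank one, with basis $D_T$.
\end{la}

\begin{proof}
Let $X$ be an abelian group killed by $M$, with trivial action of $G_i$. Each
element of $X\otimes J_i$ has a unique expression
$\sum_ky_k\otimes\sigma_i^k$ with $y_0=0$, where $k$ runs over
$\Z/(\ell_i-1)\Z$. It is fixed by $\sigma_i$ exactly when $y_{k+1}-y_k$ is
independent of $k$, that is, when $y_k=ky_1$ for all $k$. Thus
$y\mapsto y\otimes D_i$ is an isomorphism $X\to(X\otimes J_i)^{G_i}$, natural
in $X$. Apply this to the indices $i\in T$ one after another.
\end{proof}

\begin{la}\label{kolyvagin}
The class of $D_Tx_T$ in $U(\mi)/MU(\mi)$ is fixed by $G$ for every $T\in\mi$.
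\end{la}

\begin{proof}
It is clearly fixed by $\sigma_i$ for $i\notin T$. For $i\in T$, the identity
$(\sigma_i-1)D_i=\ell_i-1-N_i$ and the relation \eqref{relU} give
\[ (\sigma_i-1)D_Tx_T\equiv
(1-\Fr_i)D_{T\setminus\{i\}}x_{T\setminus\{i\}}\pmod{MU(\mi)}. \]
The right side lies in $MU(\mi)$ by induction on $|T|$.
\end{proof}

\subsection{Proof of Theorem B}
We show by induction on $|\mi|$ that the $D_Tx_T$ with $T\in\mi$ form a basis
of $(U(\mi)/MU(\mi))^G$. This is trivial for empty $\mi$. Otherwise choose $T$
and $\mi'$ as in Proposition~\ref{filtration}. The sequence \eqref{seqV} splits
over $\Z[\Delta]$. Its $\Delta$-coinvariants therefore form an exact sequence
of $G$-modules, split over $\Z$,
\begin{equation}\label{seqU}
0\longrightarrow U(\mi')\longrightarrow U(\mi)\longrightarrow J_T
\longrightarrow0,\qquad x_T\longmapsto1.
\end{equation}
Reducing modulo $M$ and taking invariants gives an exact sequence
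\[ 0\longrightarrow(U(\mi')/MU(\mi'))^G\longrightarrow(U(\mi)/MU(\mi))^G
\longrightarrow(J_T/MJ_T)^G. \]
By Lemma~\ref{kolyvagin}, $D_Tx_T$ belongs to the middle term. By
Lemma~\ref{rankone}, its image $D_T$ is a basis of the last term. Adjoining
$D_Tx_T$ to a basis of the first term thus gives a basis of the middle term.
The case $\mi=2^S$ is Theorem B. \qed

\begin{rem}
Although $U$ and $\bigoplus_TJ_T$ have the same cohomology, they need not be
isomorphic. Let $r=15$, and let $N$ be the norm of $(\Z/3\Z)^\times$. On each
$J_T$, the element $N$ acts as $0$ or $2$. In $U$ we have
$N[\frac15+\frac13]=[\frac35]-[\frac15]$. This is not in $2U$, since by
\eqref{seqU} the reduced symbols form a $\Z$-basis of $U$.
\end{rem}

\appendix
\section{Arbitrary level}

Let $r=\prod_{i\in S}q_i$ be any positive integer, where
$q_i=\ell_i^{\nu_i}$ with $\nu_i\ge1$ and the $\ell_i$ are distinct primes. Put
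$G_i=(\Z/q_i\Z)^\times$, which need not be cyclic, and
$x_T=\bigl[\sum_{i\in T}1/q_i\bigr]$. Write $a=\sum a_i$ with
$a_i\in\frac1{q_i}\Z/\Z$. Define $N_i$, $\Fr_i$, $J_T$, $H^n_T$, $\supp a$,
$U(\mi)$, $\Lambda$ and $t_i$ as before.

\begin{theo}
The isomorphisms \eqref{main} hold for every positive integer $r$.
\end{theo}

\begin{proof}
Let $V_i$ be the $\Lambda$-module with generators $[a]$,
$a\in\frac1{q_i}\Z/\Z$, and relations
\[ t_i[a]=\sum_{\ell_ib=a}[b]\qquad(a\in\tfrac{\ell_i}{q_i}\Z/\Z). \]
Let $V$ be the tensor product of the $V_i$ over $\Lambda$. In $V_\Delta$ the
relations become $[a+\ell_ic]=\sum_{\ell_ib=a}[b+c]$ for $i\notin\supp c$.
These are the distribution relations, so $V_\Delta=U_r$.

The relations of $V_i$ with $a\ne0$ just eliminate the symbols of order
$q_i/\ell_i^k$, $0<k<\nu_i$, by
$[a]=t_i^{-k}\sum_{\ell_i^kb=a}[b]$. What remains are the generators $[0]$ and
$[g/q_i]$, $g\in G_i$, and the relation for $a=0$, which now reads
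\[ N_i[1/q_i]=t_i^{\nu_i-1}(t_i-1)[0]. \]
Up to the unit $t_i^{\nu_i-1}$, this is the presentation used in \S3. So the
proofs of Propositions~\ref{filtration} and~\ref{coinv} apply, where $[a]$ is
called reduced if each $a_i$ is $0$ or $g/q_i$ with
$g\in G_i\setminus\{-1\}$.

In \S4, take for $P_i$ the bar resolution. Then $C_i$ still has $\Z$ in degree
$0$, followed by the zero differential, so \eqref{HT} and
Proposition~\ref{shift} hold with the same proofs. The proof of \eqref{main}
in \S5 is unchanged.
\end{proof}

\end{document}
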